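\documentclass[aps,twocolumn,prd,amsmath,amssymb,nofootinbib,10pt]{revtex4-1}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\def\eq#1{(\ref{#1})}
\def\Eq#1{Eq.~(\ref{#1})}
\def\Sec#1{Sec.~\ref{#1}}
\def\lL{{\langle L\rangle}}
\def\bphi{{\bar\varphi}}

\begin{document}

\title{Exact relations between confinement order parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We relate two order parameters of $SU(N)$ Yang-Mills theory without
truncation: the averaged traced Polyakov loop $\lL$, and the loop
$L(\bphi)$ built from the averaged gauge-invariant eigenvalues. We
obtain $\bphi$ as an explicit linear combination of Polyakov loops of
non-zero $N$-ality. For the Wilson action at any coupling we prove
that loops of equal $N$-ality vanish together, and that
$\lL\leq L(\bphi)$ in $SU(2)$. Assuming the standard multiplicative
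renormalisation of Polyakov loops, we show that $L(\bphi)/\lL$ has a
continuum limit $\kappa_N$ which is the same at all temperatures in
the deconfined phase, and we compute it for all $N$. We find
$\kappa_2=32/(9\pi)$ and $\kappa_3=3^{11}/(17920\pi^2)\approx1.0016$,
while $\kappa_N<1$ for $N\geq4$, where the commonly used Jensen
inequality is reversed. We also show that $\bphi$ differs from the
minimum of the background field potential, with which it is usually
identified.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

Hot Yang-Mills theory deconfines by breaking its center symmetry. The
transition is detected by the Polyakov loop, and this matrix can be
averaged in two ways. Lattice simulations average its trace, which
gives $\lL$ and with it the free energy of a static quark. Continuum
approaches prefer to average the phases of its eigenvalues. This gives
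a constant field $\bphi$ and a second order parameter, $L(\bphi)$. Low
energy models of QCD couple their quarks to a constant field but often
take their input from $\lL$, see the review \cite{FukushimaSkokov}.
They therefore depend on how one average is converted into the other.

The eigenvalue order parameter was developed in
\cite{BraunGiesPawlowski,Marhauser,Fister}, where it is computed from
the minimum of an effective potential for the temporal gauge field. In
\cite{BraunGiesPawlowski,Marhauser} it was argued that $L(\bphi)$
bounds $\lL$ from above and vanishes together with it. The quantitative
relation was addressed by Herbst, Luecker and Pawlowski \cite{HLP}.
They defined $\bphi$ through the gauge-invariant eigenvalues,
identified it with the minimum of the background potential, and
integrated a truncated flow equation for the ratio
$Z_L=\lL/L(\bphi)$ in $SU(3)$. The resulting ratio depends strongly on
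temperature, and after adjusting the renormalisation scheme it
reproduces the lattice data for $\lL$. The same definition and
identification are used in the recent survey \cite{FischerPawlowski}.
One-loop relations between $\lL$ and a gauge-fixed background are
available in the Curci-Ferrari model \cite{RSTW,Surkau}.

Less is known about the eigenvalues themselves. Simulations in $SU(2)$
show that their distribution approaches the Haar distribution when the
lattice is refined, also above $T_c$ \cite{Smith}. The same point was
made in \cite{HanadaWatanabe,Bergner}, where it was proposed to
renormalise the distribution character by character. The idea of
passing to characters is also our starting point. To our knowledge the
resulting relation between $\bphi$ and $\lL$ has not been determined.

Here we determine it for the gauge-invariant $\bphi$ of \cite{HLP} and
for all $N$. In Secs.~\ref{sec:gaps} and \ref{sec:characters} we
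express $\bphi$ exactly through Polyakov loops in all representations.
In \Sec{sec:constraints} we prove three non-perturbative properties of
these loops, and in \Sec{sec:cutoff} we draw the consequences at finite
cutoff. Up to this point no assumption is made. In
\Sec{sec:continuum} we add the standard renormalisation of Polyakov
loops and obtain our main result, the exact continuum ratio
\eq{eq:main}. It is compared with functional and lattice results in
\Sec{sec:comparison}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Order parameters and eigenvalue gaps}\label{sec:gaps}

Let $P\in SU(N)$ be the untraced Polyakov loop at a fixed spatial point
$x$, and $L=\tr P/N$. An irreducible representation $R$ has character
$\chi_R$, dimension $d_R$ and quadratic Casimir $C_R$, with
$C_F=(N^2-1)/(2N)$ in the fundamental representation $F$. We write
\begin{equation}
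\ell_R=\frac{\langle\chi_R(P)\rangle}{d_R}\,,\qquad \ell_F=\lL\,.
\end{equation}
The eigenvalues of $P$ are $e^{2\pi i\nu_j}$. Their phases are fixed
uniquely, and depend continuously on $P$, if we place them in the
fundamental Weyl chamber,
\begin{equation}\label{eq:chamber}
\nu_1\geq\dots\geq\nu_N\geq\nu_1-1\,,\qquad \sum_j\nu_j=0\,.
\end{equation}
Following \cite{Marhauser,HLP} we define
\begin{equation}\label{eq:bphi}
\bphi={\rm diag}\,\langle\nu_j\rangle\,,\qquad
L(\bphi)=\frac1N\sum_j e^{2\pi i\langle\nu_j\rangle}\,.
\end{equation}
Any other chamber leads to the same $L(\bphi)$, which is real by charge
conjugation. Throughout this work $\bphi$ means \eq{eq:bphi}.

The two relations put forward in
\cite{BraunGiesPawlowski,Marhauser,HLP} are
\begin{align}
&\lL\leq L(\bphi)\,,\label{eq:Jensen}\\
&\lL=0\ \Leftrightarrow\ L(\bphi)=0\,.\label{eq:equiv}
\end{align}
The first is inferred from Jensen's inequality. However, $L$ is concave
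only on part of the chamber, while the fluctuating eigenvalues cover
all of it. The argument for the second uses the first, and it takes a
state with $\lL=0$ to be center symmetric. Both relations therefore
need dynamical input.

Center symmetry is simplest in terms of the gaps
\begin{equation}
\delta_0=1-\nu_1+\nu_N\,,\qquad \delta_j=\nu_j-\nu_{j+1}\,,
\end{equation}
with $j=1,\dots,N-1$. They are non-negative and add up to one. The
transformation $P\to\omega P$ with $\omega=e^{2\pi i/N}$ permutes them
cyclically, $\delta_j\to\delta_{j+1}$. Hence their Fourier modes
\begin{equation}\label{eq:Phi}
\Phi_k=\sum_{j=0}^{N-1}\omega^{-jk}\delta_j\,,\qquad k=1,\dots,N-1\,,
\end{equation}
have $N$-ality $k$ and obey $|\Phi_k|\leq1$. They are affine
coordinates on the chamber, so that
$\Phi_k(\bphi)=\langle\Phi_k\rangle$. They vanish simultaneously only
at the center-symmetric point $\varphi_c$, which has
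$\nu_j^c=(N+1-2j)/(2N)$.

We also need $L$ close to this point. For $\nu_j=\nu_j^c+\epsilon_j$
one has $\Phi_1=(1-\omega)\sum_j\omega^{-j}\epsilon_j$. To first order
in $\epsilon$ the trace is
$L=-(2\pi i/N)e^{i\pi/N}\sum_j\omega^{-j}\epsilon_j$. This gives
\begin{equation}\label{eq:linear}
L(\bphi)=\frac{\pi/N}{\sin(\pi/N)}\,\langle\Phi_1\rangle
+O\Big(\sum_k|\langle\Phi_k\rangle|^2\Big)\,.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Eigenvalues and characters}\label{sec:characters}

\subsection{Expansion for general $N$}

The ordering in \eq{eq:chamber} couples all eigenvalues. We remove it
by averaging over the position of the branch cut of the logarithm. Let
$\{\nu\}_s$ be the representative of $\nu$ modulo one in $(s-1,s]$. The
sum $\sum_i\{\nu_i\}_s$ equals $-j$ for $\nu_{j+1}\leq s<\nu_j$. It
vanishes for $\nu_1\leq s<\nu_N+1$, and it increases by $N$ under
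$s\to s+1$. The intervals have lengths $\delta_j$ and $\delta_0$, and
therefore
\begin{equation}\label{eq:cut}
\Phi_k=\int_0^1\! ds\,\prod_{i=1}^N f_s(\nu_i)\,,\quad
f_s(\nu)=e^{2\pi i b\{\nu\}_s}\,,
\end{equation}
where $b=k/N$. The integrand factorises over the eigenvalues.

\Eq{eq:cut} extends $\Phi_k$ to $U(N)$, with
$\Phi_k(e^{i\alpha}P)=e^{ik\alpha}\Phi_k(P)$. The irreducible
representations of $SU(N)$ with $N$-ality $k$ correspond one-to-one to
integer vectors
\begin{equation}\label{eq:lambda}
\lambda_1\geq\dots\geq\lambda_N\,,\qquad \sum_i\lambda_i=k\,,
\end{equation}
where negative entries are allowed. The associated $U(N)$ characters
have the same homogeneity as $\Phi_k$. The coefficient
$c_\lambda=\int dP\,\Phi_k\,\bar\chi_\lambda$ may thus be computed with
the Haar measure of $U(N)$.

Weyl's character and integration formulae turn the integral of
$\bar\chi_\lambda\prod_if_s(\nu_i)$ into the Toeplitz minor
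$\det[\hat f_s(\lambda_i-i+j)]$, see e.g.\ \cite{BumpDiaconis}. The
Fourier coefficients are
\begin{equation}
\hat f_s(n)=e^{2\pi i(b-n)s}\,e^{-i\pi b}\,
\frac{\sin\pi b}{\pi(b-n)}\,.
\end{equation}
By \eq{eq:lambda} the $s$-dependent phases cancel in the determinant,
and we are left with
\begin{equation}\label{eq:det}
c_\lambda=(-1)^k\Big(\frac{\sin\pi b}{\pi}\Big)^{N}
\det\Big[\frac1{b+i-j-\lambda_i}\Big]\,.
\end{equation}
Minors of such pure jump symbols are known to factorise, cf.\
\cite{Olshanski}. We use Cauchy's formula
\begin{equation}
\det\Big[\frac1{x_i+y_j}\Big]=
\frac{\prod_{i<j}(x_i-x_j)(y_i-y_j)}{\prod_{i,j}(x_i+y_j)}
\end{equation}
with $x_i=b+i-\lambda_i$ and $y_j=-j$. For $\lambda=0$ the determinant
is $b^{-N}\prod_{n=1}^{N-1}(1-b^2/n^2)^{n-N}$. For general $\lambda$
the numerator acquires the factor
$\prod_{i<j}(\lambda_i-\lambda_j+j-i)/(j-i)=d_\lambda$. With Euler's
product for the sine we arrive at
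\begin{align}
c_\lambda&=(-1)^kD_b\,d_\lambda\prod_{i,j=1}^N
\frac{b+i-j}{b+i-j-\lambda_i}\,,\label{eq:c}\\
D_b&=\prod_{n=1}^\infty\Big(1-\frac{b^2}{n^2}\Big)^{\min(n,N)}\,.
\nonumber
\end{align}
Since $|\Phi_k|\leq1$, we have $\sum_\lambda c_\lambda^2\leq1$.

Now let the distribution of $P$ have a square-integrable density with
respect to the Haar measure, as is verified in \Sec{sec:positivity}.
Parseval's identity then gives the absolutely convergent series
\begin{equation}\label{eq:master}
\Phi_k(\bphi)=\sum_\lambda c_\lambda\,d_\lambda\,\ell_\lambda\,,
\end{equation}
where the sum runs over \eq{eq:lambda}. Eqs.~\eq{eq:c} and
\eq{eq:master} determine $\bphi$ completely.

For the antisymmetric representation $\Lambda^k$, which has $k$ entries
$\lambda_i=1$ and all others zero, the product in \eq{eq:c} telescopes,
\begin{equation}\label{eq:cLambda}
c_{\Lambda^k}=D_b\binom Nk\prod_{i=0}^{k-1}\frac{b+i}{N-b-i}>0\,.
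\end{equation}
In particular $Nc_F=D_{1/N}/(1-N^{-2})$. Multiplying by the slope in
\eq{eq:linear}, we find that $\lL$ enters $L(\bphi)$ with the
coefficient
\begin{equation}\label{eq:kappa}
\kappa_N=\frac{N^2}{N^2-1}\prod_{n=2}^\infty
\Big(1-\frac1{n^2N^2}\Big)^{\min(n,N)-1}\,.
\end{equation}

\subsection{Two and three colours}

In $SU(2)$ we have $L=\sin(\pi\Phi_1/2)$. We label the representations
by their dimension $d$. \Eq{eq:c} gives $c_d=16d/[\pi^2(d^2-1)^2]$ for
even $d$, and \eq{eq:master} becomes
\begin{equation}\label{eq:SU2}
\arcsin L(\bphi)=\frac8\pi\sum_{d=2,4,\dots}
\frac{d^2}{(d^2-1)^2}\,\ell_d\,.
\end{equation}
The first term is $\kappa_2\lL$. The positivity of all coefficients is
an instance of Schoenberg's theorem for spheres \cite{Schoenberg}.

In $SU(3)$ charge conjugation implies
$\langle\nu_j\rangle=(\bphi_3/2,0,-\bphi_3/2)$, in the notation of
\cite{HLP}. Then $\Phi_1=1-3\bphi_3/2$ and
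$L(\bphi)=(1+2\cos\pi\bphi_3)/3$. The lowest representations are
$\lambda=(1,0,0)$, $(1,1,-1)$ and $(2,0,-1)$, with
$c_\lambda/D_{1/3}=3/8$, $-3/50$ and $3/88$. This yields
\begin{align}
X&:=\frac{\pi}{\sqrt3}\Big(\frac23-\bphi_3\Big)\nonumber\\
&\phantom{:}=\kappa_3\Big(\ell_3-\frac8{25}\,\ell_{\bar6}
+\frac5{11}\,\ell_{15}+\dots\Big)\,,\label{eq:SU3}
\end{align}
and $L(\bphi)=X+X^2/2+O(X^3)$. As a check, direct integration over the
chamber gives $\int dP\,|\Phi_1|^2=1/4-27/(16\pi^2)\approx0.0790$. The
three coefficients above contribute $0.0788$ to $\sum c_\lambda^2$.

The sextet enters \eq{eq:SU3} with a negative sign. For small
$\epsilon>0$ the density $1+\epsilon\re\chi_6$ thus has $\lL=0$ and
$L(\bphi)<0$. It violates both \eq{eq:Jensen} and \eq{eq:equiv}, so
neither follows from group theory alone.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Non-perturbative constraints on Polyakov loops}
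\label{sec:constraints}

\subsection{Regularisation and positivity}\label{sec:positivity}

We regularise the theory on a periodic $N_s^3\times N_\tau$ lattice
with spacing $a$, temperature $T=1/(aN_\tau)$ and weight
\begin{equation}\label{eq:weight}
\exp\Big\{\frac2{g_0^2}\sum_p\re\tr U_p+h\sum_y\re\tr P_y\Big\}\,.
\end{equation}
The source $h\geq0$ selects the real center sector. By a state we mean
any limit of the distribution of $P=P_x$ along a sequence with
$N_s\to\infty$ and $h\to0$, at fixed $g_0$ and $N_\tau$. This includes
the usual prescription in which the volume is sent to infinity first.

A link belongs to six plaquettes. With all other links fixed, a
temporal link above $x$ therefore has a density bounded by
$\exp(24N/g_0^2+2Nh)$. The same bound holds for the density of $P$, and
\eq{eq:master} applies in every state.

We recall the transfer matrix representation \cite{Luscher,BorgsSeiler}.
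At $h=0$ the joint density of the $P_y$ is proportional to
\begin{equation}\label{eq:Omega}
\Omega=\Tr\big[{\cal T}^{N_\tau}\,\Gamma(\{P_y\})\big]\,,\qquad
{\cal T}=K^{1/2}MK^{1/2}\,.
\end{equation}
The trace runs over all square-integrable functions of the spatial
links, and $\Gamma$ implements the gauge transformation $\{P_y\}$. The
operator $M$ multiplies with the weight of the spatial plaquettes. The
operator $K$ convolves each link with $\exp\{(2/g_0^2)\re\tr U\}$. On a
single link it has an eigenvalue $u_r$ for each irreducible
representation $r$. We have $u_r>0$, because $r$ occurs in some tensor
power of $F\oplus\bar F$.

We say that a class function of the $P_y$ is of positive type if it is
an absolutely convergent sum of products
$\chi_\rho=\prod_y\chi_{\rho_y}(P_y)$ with non-negative coefficients.
Such functions have non-negative Haar integrals, and products of them
are again of positive type. The source factor in \eq{eq:weight} is of
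positive type. So is $\Omega$: the operator ${\cal T}$ is positive and
commutes with $\Gamma$, and the coefficient of $\chi_\rho$ is the trace
of ${\cal T}^{N_\tau}$ in the sector with static charges $\rho$,
divided by $d_\rho$. This gives the known property
\begin{equation}\label{eq:pos}
\ell_R=\ell_{\bar R}\geq0\,.
\end{equation}

\subsection{Screening by gluons}\label{sec:screening}

Gluons are expected to convert a static charge into any other charge of
the same $N$-ality at a finite cost in free energy. We now prove this
at arbitrary coupling. It is enough to let electric flux circulate
around one plaquette.

Choose a spatial plaquette with corners $y_1=x,y_2,y_3,y_4$, where the
index is understood modulo four. Let $M'$ be $M$ without the thirteen
spatial plaquettes that contain one of its links, and let primes denote
the modified theory. Then $B^{-1}{\cal T}'\leq{\cal T}\leq B{\cal T}'$
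with $B=\exp(26N/g_0^2)$. By the min-max principle the same bounds hold
for the ordered eigenvalues in each charge sector. Each coefficient of
$\Omega$ thus agrees with that of $\Omega'$ within a factor
$B^{N_\tau}$. All terms in the numerator and in the denominator of
$\langle\chi_R\rangle$ are non-negative, and so
\begin{equation}\label{eq:compare}
B^{-2N_\tau}\langle\chi_R\rangle'\leq\langle\chi_R\rangle
\leq B^{2N_\tau}\langle\chi_R\rangle'\,.
\end{equation}

In the modified theory the trace over the four links factorises,
$\Omega'=w\,\Omega_{\rm out}$, with
\begin{equation}
w=\prod_{i=1}^4\sum_{r_i}u_{r_i}^{N_\tau}\,
\chi_{r_i}(P_{y_i})\,\bar\chi_{r_i}(P_{y_{i+1}})\,.
\end{equation}
The factor $\Omega_{\rm out}$ has the form \eq{eq:Omega} for the
remaining links. It is pointwise positive and of positive type.
Together with the source it defines a probability measure, with
$0\leq\langle\chi_\rho\rangle_{\rm out}\leq d_\rho$ and
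\begin{equation}
\langle\chi_R\rangle'=
\frac{\langle\chi_R(P_x)\,w\rangle_{\rm out}}{\langle w\rangle_{\rm out}}\,.
\end{equation}
The denominator lies between $u_{\rm triv}^{4N_\tau}$ and $w(1)$, the
value of $w$ at $P_y=1$. In the numerator we expand
$\chi_R(P_x)\,w=\sum_\rho z_R(\rho)\chi_\rho$, with
$\rho=(\rho_1,\dots,\rho_4)$. It follows that
\begin{equation}\label{eq:asymp}
\langle\chi_R\rangle\asymp\sum_\rho z_R(\rho)\,
\langle\chi_\rho\rangle_{\rm out}\,.
\end{equation}
Here $\asymp$ means that each side is bounded by a constant times the
other, uniformly in $N_s$ and $h$. The coefficients do not depend on
$N_s$ or $h$. They satisfy $\sum_\rho z_R(\rho)d_\rho=d_R\,w(1)<\infty$
and are given by
\begin{equation}\label{eq:z}
z_R(\rho)=\sum_{r_1,\dots,r_4}\prod_{i=1}^4u_{r_i}^{N_\tau}\,
{\rm mult}(r_i\subset r_{i-1}\otimes\sigma_i)\,,
\end{equation}
with $\sigma_1=\rho_1\otimes\bar R$ and $\sigma_i=\rho_i$ for
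$i=2,3,4$.

Let $n_i\in\{0,\dots,N-1\}$ be the $N$-ality of $\sigma_i$. Clearly
$z_R(\rho)=0$ unless $\sum_in_i\equiv0$ modulo $N$. We claim that
$z_R(\rho)>0$ whenever this condition holds. Two standard facts are
needed, see e.g.\ \cite{Humphreys}. First, a representation of
$N$-ality $n$ contains all weights of $\Lambda^n$. These are the sums of
$n$ distinct weights $e_1,\dots,e_N$ of $F$. Second, if all Dynkin
labels of $r$ are sufficiently large, then $r\otimes\sigma$ contains
the representation whose highest weight is that of $r$ plus any given
weight of $\sigma$.

Now go cyclically through $e_1,\dots,e_N$. Let $\mu_1$ be the sum of
the first $n_1$ entries, $\mu_2$ the sum of the next $n_2$, and so on.
Then $\mu_i$ is a weight of $\sigma_i$, and $\sum_i\mu_i$ is a multiple
of $\sum_je_j=0$. Start from a representation $r_4$ with large Dynkin
labels and shift its highest weight successively by
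$\mu_1,\dots,\mu_4$. The chain returns to $r_4$ and provides a positive
term in \eq{eq:z}, which proves the claim.

The set of $\rho$ with $z_R(\rho)>0$ hence depends only on the
$N$-ality of $R$. Suppose that $\ell_R=0$ in a given state. By
\eq{eq:asymp}, $\langle\chi_\rho\rangle_{\rm out}\to0$ along the
defining sequence for every $\rho$ in this set. For another
representation $R'$ of the same $N$-ality, the right-hand side of
\eq{eq:asymp} then tends to zero by dominated convergence. We conclude
that, for all $g_0$ and $N_\tau$,
\begin{equation}\label{eq:screen}
\ell_R=0\ \Leftrightarrow\ \ell_{R'}=0
\quad\text{for equal $N$-ality}\,.
\end{equation}
A single loop thus cannot vanish accidentally, a possibility noted in
\cite{ReinosaLectures}. Taking $R'$ trivial shows that the adjoint loop
is strictly positive also in the confined phase, as measured in
\cite{Gupta}.

\subsection{Suppression of large representations}\label{sec:UV}

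To control the infinite sum \eq{eq:master} we need a bound on $\ell_R$
that improves with $C_R$. We derive a perimeter bound in the spirit of
\cite{SimonYaffe}, keeping track of the representation.

The source at the single site $x$ may be dropped, as this changes
$\ell_R$ by $O(h)$. Fix all links except the $N_\tau$ temporal links
above $x$. No plaquette contains two of these, so they become
independent. Each has a density proportional to $e^{-W}$, with
\begin{equation}
W(U)=-\frac2{g_0^2}\re\tr(U\Sigma)\,,\qquad |W|\leq\frac{12N}{g_0^2}\,,
\end{equation}
where $\Sigma$ is the sum of six staples. Let $E$ denote the average
over this link, and let $\nabla_b$ be the derivative along
$U\to e^{is t^b}U$. Integration by parts gives
\begin{equation}\label{eq:IBP}
E[\nabla^2f]=E[\nabla f\cdot\nabla W]\,.
\end{equation}
For $f=W$ we use $\nabla^2W=-C_FW$ and obtain
\begin{equation}
E\big[|\nabla W|^2\big]\leq J\,,\qquad J=\frac{6(N^2-1)}{g_0^2}\,.
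\end{equation}

Next take $f=\re\,(v',\psi)$, where $\psi=R(U)v$ and $v,v'$ are unit
vectors. Then $\nabla^2f=-C_Rf$. Because $\re\,(\psi,it_R^b\psi)=0$, we
may write $\nabla_bf=\re\,(v'-f\psi,it_R^b\psi)$. With
$\|v'-f\psi\|^2=1-f^2$ this implies $|\nabla f|^2\leq C_R(1-f^2)$. The
Cauchy-Schwarz inequality applied to \eq{eq:IBP} now gives
\begin{equation}
C_R^2\,E[f]^2\leq C_R\big(1-E[f]^2\big)\,J\,.
\end{equation}
Since $v$ and $v'$ are arbitrary, the matrix $E[R(U)]$ has operator
norm at most $(1+C_R/J)^{-1/2}$. The conditional average of $R(P)$ is a
product of $N_\tau$ such matrices. For $J\geq1$ Bernoulli's inequality
leads to
\begin{equation}\label{eq:perimeter}
\ell_R\leq\Big(1+\frac{C_R}J\Big)^{-N_\tau/2}\leq(1+C_R)^{-\tau/2}\,,
\end{equation}
where
\begin{equation}\label{eq:tau}
\tau=\frac{N_\tau}{J}=\frac{g_0^2}{6(N^2-1)\,aT}\,.
\end{equation}

The sum $S_N=\sum_Rd_R^2(1+C_R)^{-N^2}$ is finite: it runs over a
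lattice of dimension $N-1$, on which $C_R$ grows quadratically and
$d_R^2$ is a polynomial of degree $N^2-N$. For $\tau\geq N^2$ and any
$C_*>0$, the Cauchy-Schwarz inequality with $\sum c_\lambda^2\leq1$
bounds the tail of \eq{eq:master},
\begin{equation}\label{eq:tail}
\sum_{C_\lambda\geq C_*}|c_\lambda|\,d_\lambda\ell_\lambda
\leq\sqrt{S_N}\,(1+C_*)^{(N^2-\tau)/2}\,.
\end{equation}
The decay rate in $\tau$ can be made arbitrarily large by excluding
finitely many representations.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Order parameters at finite cutoff}\label{sec:cutoff}

We first combine \eq{eq:master} with \eq{eq:screen}. If one loop of
$N$-ality $k$ vanishes, then so does $\Phi_k(\bphi)$. For two and three
colours $F$ and $\bar F$ exhaust the non-zero $N$-alities. Hence, at
any coupling and temperature,
\begin{equation}\label{eq:zero}
\lL=0\ \Rightarrow\ \bphi=\varphi_c\,,\ \ L(\bphi)=0
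\qquad(N=2,3)\,.
\end{equation}
Center symmetry of the distribution of $P$ is here a consequence of
$\lL=0$, and is not assumed.

For $SU(2)$ we can also establish \eq{eq:Jensen}. Let $m=\lL>0$, and
note that $m<1$ because $P$ has a density. We have to show that
$\arcsin L(\bphi)=\langle\arcsin L\rangle$ exceeds $\arcsin m$.
Eqs.~\eq{eq:SU2} and \eq{eq:pos} give
\begin{equation}\label{eq:SU2bound}
\arcsin L(\bphi)\geq\frac{32}{9\pi}\,\lL\,.
\end{equation}
For $m\leq1/\sqrt2$ convexity yields $\arcsin m\leq\pi m/(2\sqrt2)$.
Since $\pi/(2\sqrt2)<1.12<32/(9\pi)$, this case is settled.

For $m\geq1/\sqrt2$ consider the tangent
$t(y)=\arcsin m+(y-m)/\sqrt{1-m^2}$. On $[0,1]$ it lies below
$\arcsin y$ by convexity. The value $t(-1)$ decreases with $m$, and at
$m=1/\sqrt2$ it equals $\pi/4-1-\sqrt2<-\pi/2$. On $[-1,0]$ the
difference $\arcsin y-t(y)$ is therefore concave and positive at both
ends. So $\arcsin y>t(y)$ for all $y\in[-1,1]$ with $y\neq m$, and
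averaging gives $\langle\arcsin L\rangle>\arcsin m$.

Together with \eq{eq:zero}, every state of the $SU(2)$ theory satisfies
\begin{equation}\label{eq:SU2result}
\lL=L(\bphi)=0\qquad\text{or}\qquad0<\lL<L(\bphi)\,.
\end{equation}
This proves \eq{eq:Jensen} and \eq{eq:equiv} for two colours, without
any restriction on the size of the fluctuations.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Continuum limit and renormalisation}\label{sec:continuum}

In the continuum limit at fixed $T$ the coupling $g_0^2$ decreases only
logarithmically with $a$, so that $\tau\to\infty$. All non-trivial
representations have $C_R\geq C_F$. Setting $C_*=C_F$ in \eq{eq:tail}
shows that
\begin{equation}\label{eq:collapse}
\bphi\to\varphi_c\,,\qquad L(\bphi)\to0\,,
\end{equation}
exponentially in $\tau$, at every temperature and for every $N$. This
proves the trend seen numerically in \cite{Smith}. Like $\lL$, the
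eigenvalue order parameter has to be renormalised.

At this point we make our only assumption, the multiplicative
renormalisability of Polyakov loops. We use it in the following form.
There is a constant $\gamma>0$ such that, for each fixed $R$,
\begin{equation}\label{eq:ren}
\ell_R=e^{-\gamma C_R\tau\,[1+o(1)]}\;\ell_R^{\rm ren}\,,
\end{equation}
where $\ell_R^{\rm ren}$ has a finite limit for $a\to0$. The deconfined
phase is the one in which the limit of $\ell_F^{\rm ren}$ is positive.
The exponent is the linearly divergent self-energy of the static
charge. Its leading term is one-gluon exchange, which is proportional
to $g_0^2C_R/a$.

\Eq{eq:ren} holds to all orders of perturbation theory
\cite{Polyakov,Dotsenko,Brandt}, and it has been tested on the lattice
for many representations \cite{Dumitru,Gupta}. For $R=F$ it also
underlies \cite{HLP}. We need neither the value of $\gamma$ nor
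uniformity in $R$. In particular, we do not assume Casimir scaling of
the renormalised loops, which may be fully non-perturbative.

Among the representations of $N$-ality $k$, the Casimir is strictly
smallest for $\Lambda^k$, where it equals $k(N-k)(N+1)/(2N)$. Suppose
that $\ell_{\Lambda^k}^{\rm ren}$ has a non-zero limit. Choose
$C_*>C_{\Lambda^k}$ so large that
\begin{equation}
\ln(1+C_*)>2\gamma\,C_{\Lambda^k}\,,
\end{equation}
and split the sum \eq{eq:master} at $C_*$. By \eq{eq:tail} and
\eq{eq:ren}, the tail is exponentially small relative to
$\ell_{\Lambda^k}$. Finitely many terms remain. By \eq{eq:ren}, each of
them other than $\Lambda^k$ is exponentially small relative to
$\ell_{\Lambda^k}$ as well. Hence there is an $\eta>0$ with
\begin{equation}\label{eq:modes}
\Phi_k(\bphi)=c_{\Lambda^k}\binom Nk\,\ell_{\Lambda^k}
\big[1+O(e^{-\eta\tau})\big]\,,
\end{equation}
where $c_{\Lambda^k}$ is given in \eq{eq:cLambda}.

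In the deconfined phase \eq{eq:modes} applies to $k=1$. Moreover,
$\ell_{\bar F}=\ell_F$, and every other non-trivial representation has
$C_R>C_F$. The same splitting therefore gives $\Phi_k(\bphi)=O(\lL)$ for
all $k$. The remainder in \eq{eq:linear} is then $O(\lL^2)$, and $\lL$
is itself exponentially small. We arrive at our main result,
\begin{equation}\label{eq:main}
\frac{L(\bphi)}{\lL}=\kappa_N+O(e^{-\eta\tau})\,,
\end{equation}
for some $\eta>0$, at every fixed temperature in the deconfined phase.
The constant $\kappa_N$ is the product \eq{eq:kappa}. By \eq{eq:tau}
the correction vanishes faster than any power of the lattice spacing.

Consequently, the factor that renormalises $\lL$ also renormalises
$L(\bphi)$. In any scheme the renormalised order parameters obey
\begin{equation}\label{eq:renrel}
L(\bphi)^{\rm ren}=\kappa_N\,\lL^{\rm ren}\,.
\end{equation}
For $N=2,3$ this extends to the confined phase by \eq{eq:zero}. The
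first constants are
\begin{align}
\kappa_2&=\frac{32}{9\pi}\approx1.1318\,,\nonumber\\
\kappa_3&=\frac{3^{11}}{17920\,\pi^2}\approx1.0016\,,\label{eq:values}\\
\kappa_4&\approx0.9818\,.\nonumber
\end{align}
The value of $\kappa_2$ shows that the constant in \eq{eq:SU2bound}
cannot be increased. In $SU(3)$ the inequality \eq{eq:Jensen} holds
close to the continuum limit, with a limiting margin of only $0.16\%$.

For $N\geq4$ we insert $\ln(1-y)\leq-y$ and $-\ln(1-y)\leq y/(1-y)$
into \eq{eq:kappa}, and use $\sum_{n\geq4}n^{-2}>1/4$. This gives
\begin{equation}
N^2\ln\kappa_N<\frac{16}{15}-\Big(\frac14+\frac29+\frac34\Big)<0\,.
\end{equation}
Thus \eq{eq:Jensen} is reversed for all $N\geq4$, at every temperature
in the deconfined phase and for sufficiently small $a$. At large $N$
the product yields $\kappa_N=1-(\ln N)/N^2+O(N^{-2})$.

The reversal can also be seen without \eq{eq:ren} if the center is
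broken explicitly. At infinite coupling \eq{eq:weight} gives $P$ the
density $1+h\re\tr P+O(h^2)$. Only $F$ and $\bar F$ contribute to first
order, so $L(\bphi)/\lL\to\kappa_N$ for $h\to0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison with functional and lattice results}
\label{sec:comparison}

With the eigenvalue definition of $\bphi$ and a common normalisation of
both loops, the ratio introduced in \cite{HLP} is $Z_L=1/\kappa_N$. It
involves no propagator input and no scheme parameter. For $SU(3)$,
Eqs.~\eq{eq:SU3} and \eq{eq:modes} give
\begin{equation}
\lL=\frac{\pi}{\sqrt3\,\kappa_3}\Big(\frac23-\bphi_3\Big)
\big[1+O(e^{-\eta\tau})\big]\,.
\end{equation}
The averaged traced loop contains all moments of the gauge field, yet
it is fixed by the first moment of the eigenvalues.

The ratio computed in \cite{HLP} is instead strongly temperature
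dependent. It is evaluated at the minimum $\varphi_V$ of the background
potential in the Landau-DeWitt gauge. This minimum is independent of
the ultraviolet cutoff, and $L(\varphi_V)$ is close to one already at
$T\approx1.3\,T_c$ \cite{FischerPawlowski}. By \eq{eq:collapse}, which
does not rely on \eq{eq:ren}, the mean eigenvalue behaves differently.
Hence $\varphi_V\neq\bphi$ in the deconfined phase. By \eq{eq:renrel},
multiplicative renormalisation does not restore the identification,
since it returns the slowly rising curve $\lL^{\rm ren}$.

The reason is that the eigenvalue phases are linear in the Polyakov
gauge field only inside one Weyl chamber. At its walls they are
reflected. Ultraviolet fluctuations reach these walls, and so $\nu_j$
renormalises as the composite operator \eq{eq:master}. This does not
affect the use of $\varphi_V$ as a gauge-fixed order parameter. Nor
does it contradict the result for $\lL$ in \cite{HLP}, where
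$\varphi_V$ serves as an expansion point. It does change the meaning of
the large difference between $\lL$ and $L(\varphi_V)$. That difference
cannot be read as the effect of exchanging the average and the trace
for the gauge-invariant eigenvalues.

Our relations can be tested on existing gauge configurations, since
they involve only bare single-site observables. The constants in
\eq{eq:tail} are too crude for present lattice spacings, and there one
should use the exact series \eq{eq:SU2} and \eq{eq:SU3}. In $SU(2)$ the
measured deviation from the Haar distribution is dominated by a term
linear in $L$ \cite{Smith}. This is the dominance of the fundamental
character that leads to \eq{eq:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion and Outlook}\label{sec:conclusion}

We have expressed the averaged eigenvalues of the Polyakov loop in
closed form through traced loops, Eqs.~\eq{eq:c} and \eq{eq:master}.
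For the Wilson action at arbitrary coupling we have proved that loops
of equal $N$-ality vanish together. As a consequence $\lL=0$ implies
$L(\bphi)=0$ for two and three colours. For two colours we have also
proved the converse and the Jensen inequality.

Given the standard renormalisation \eq{eq:ren}, the two order
parameters become proportional in the continuum limit, with the
temperature-independent factor \eq{eq:kappa}. They differ by $13\%$ in
$SU(2)$ and by $0.16\%$ in $SU(3)$, and their order is reversed for
$N\geq4$. Effective models should therefore distinguish the gauge-fixed
background in which quarks propagate from the gauge-invariant mean
eigenvalue.

Some questions remain open. A non-perturbative proof of \eq{eq:ren}
would require control of the continuum limit itself. For $SU(3)$ at an
arbitrary finite cutoff we have established neither \eq{eq:Jensen} nor
the converse of \eq{eq:zero}, because of the negative terms in
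\eq{eq:SU3}. Finally, \eq{eq:master} is purely group theoretical and
holds in full QCD as well. An extension of the tail bound \eq{eq:tail}
to dynamical quarks would carry \eq{eq:renrel} over to the crossover,
where both order parameters would then define the same pseudo-critical
temperature.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
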